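# Short proofs of Thompson's theorem for compact operators and of the characterization of unitary diagonals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jasper, Loreaux and Weiss characterized the diagonals of compact operators with prescribed singular values. We give a short, self-contained proof that uses neither Thompson's theorem for matrices nor any Schur–Horn theorem. We run a classical greedy construction and allow it to leave a remainder. The remainder is then absorbed by pairs of very small diagonal entries. We also give a short proof of the same authors' characterization of the diagonals of unitary operators.

## 1. The theorems and what is new

Let $(e_n)$ be the standard basis of $\ell^2=\ell^2(\mathbb N)$. The *diagonal* of an operator $A$ is the sequence $(\langle Ae_n,e_n\rangle)_n$.

Let $s_1\ge s_2\ge\dots\ge0$ tend to $0$. A compact operator $A$ has *singular value sequence* $s$ exactly when it has a Schmidt decomposition
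$$A=\sum_{i:\,s_i>0}s_i\langle\,\cdot\,,x_i\rangle\,y_i \tag{1}$$
with orthonormal families $(x_i)$ and $(y_i)$. As in [JLW], the dimension of the kernel is not prescribed.

For a nonnegative sequence $a$, write $a\prec_w s$ if, for every $k$, the sum of any $k$ terms of $a$ is at most $s_1+\dots+s_k$. For a null sequence $a$, this is the usual weak majorization of its nonincreasing rearrangement.

The following are the two main theorems of [JLW].

**Theorem A.** *Let $s$ be a nonnegative nonincreasing sequence and $d$ a complex sequence, both tending to $0$. There is a compact operator with singular value sequence $s$ and diagonal $d$ if and only if $|d|\prec_w s$. If $d$ is real, the operator can be chosen to have a real matrix.*

**Theorem B.** *A complex sequence $d$ is the diagonal of a unitary operator if and only if $|d_n|\le1$ for all $n$ and*
$$2\Big(1-\inf_n|d_n|\Big)\le\sum_n\big(1-|d_n|\big).$$
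*If $d$ is real, the unitary can be chosen to have a real matrix.*

### Previous proofs

The matrix analogue of Theorem A, which has one extra inequality, is due to Thompson [T], and independently in dimension two to Sing [S]. The matrix analogue of Theorem B is due to Horn [H]. Necessity in Theorem A is due to Fan [F].

The only earlier proofs of Theorems A and B that I know are those in [JLW]. Their proof of sufficiency in Theorem A rests on two substantial results:

- Thompson's theorem for matrices. A short recent proof by Luan and Tam [LT, §6] obtains its sufficiency part from Kostant's convexity theorem.
- The Kaftal–Weiss Schur–Horn theorem for positive compact operators [KW]. Its proof determines when an infinite product of rotations is unitary, and treats nonsummable sequences by a further decomposition into subsequences.

These results are combined through three cases, the last with two subcases, according to the asymptotic behaviour of $\sum_{i\le n}(s_i-|d_i|)$. The proof of Theorem B uses both results again. It also uses Kadison's carpenter's theorem [K] and its real version [BJ].

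### What is new

The statements are those of [JLW] at full strength, and the contribution is the proofs. All the theorems just listed as inputs are eliminated, as is the asymptotic case analysis. We assume only textbook Hilbert space facts: the Schmidt decomposition, positive square roots, and the basis independence of the trace of a positive operator.

Theorem A follows from two short lemmas. Lemma 1 is classical, and we prove it in full. The new step is Lemma 2, which makes it unnecessary to know whether the construction in Lemma 1 exhausts the operator. Summable and nonsummable sequences, finite and infinite rank, and zero entries are all handled together.

For Theorem B, necessity comes from testing a positive operator on two orthonormal vectors. Sufficiency comes from Lemma 1 and rotations of orthogonal planes through a common angle.

## 2. Two lemmas

In this section $H$ is the real space $\ell^2$. For $h\in H$, let $[h]$ be the positive operator $x\mapsto\langle x,h\rangle h$. Sums of positive operators are understood as sums of their quadratic forms. Thus $\sum_n[h_n]=S$ means that
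$$\sum_n\langle x,h_n\rangle^2=\langle Sx,x\rangle\qquad\text{for all }x\in H.$$
All terms are nonnegative, so such sums can be reordered and regrouped freely.

The first lemma and its proof go back in substance to Markus [M] and Gohberg–Markus [GM]; see also [AK, Theorem 4.2] and [KW, §3]. For the language of rank-one sums in diagonal problems, see [KL] and [AMRS].

**Lemma 1 (packing).** *Let $s$ be a nonnegative nonincreasing null sequence, and let $S=\operatorname{diag}(s)$. If $a$ is a nonnegative null sequence with $a\prec_w s$, then there are $h_n\in H$ with*
$$\|h_n\|^2=a_n\quad\text{for all }n,\qquad\sum_n[h_n]\le S.$$

*Proof.* Put $h_n=0$ whenever $a_n=0$. Relabel the other terms, if there are any, as a finite or infinite list $a_1\ge a_2\ge\dots>0$. All we use about $S$ is that $S=\sum_i[v_i]$ for pairwise orthogonal vectors $v_i$ with $\|v_i\|^2=s_i$.

Since $s_1\ge a_1>0$ and $s_i\to0$, there is a $j$ with $s_j\ge a_1>s_{j+1}$. Choose $\theta$ with $s_j\cos^2\theta+s_{j+1}\sin^2\theta=a_1$, and put
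$$h_1=(\cos\theta)v_j+(\sin\theta)v_{j+1},\qquad v=-(\sin\theta)v_j+(\cos\theta)v_{j+1}.$$
Then $\|h_1\|^2=a_1$ and $[h_1]+[v]=[v_j]+[v_{j+1}]$. So $S-[h_1]$ has a representation of the same kind as $S$, with the two vectors $v_j,v_{j+1}$ replaced by the single vector $v$. The squared norms are now
$$s'=(s_1,\dots,s_{j-1},\ s_j+s_{j+1}-a_1,\ s_{j+2},\dots).$$
This null sequence is nonincreasing, because its new term lies between $s_{j+1}$ and $s_j$. Moreover,
$$\sum_{i\le k}s_i'\ge ka_1\quad\text{if }k<j,\qquad\quad \sum_{i\le k}s'_i=\sum_{i\le k+1}s_i-a_1\quad\text{if }k\ge j.$$
Hence $(a_2,a_3,\dots)\prec_w s'$, and the step can be repeated. We obtain $h_2,h_3,\dots$ with $\|h_n\|^2=a_n$ and $S-[h_1]-\dots-[h_n]\ge0$ at every stage. ∎

The second lemma turns the inequality into an equality, at the price of using two sequences of vectors.

**Lemma 2 (absorbing the remainder).** *Let $S$ be a bounded positive operator on $H$. Suppose that $\sum_n[h_n]\le S$ and that $a_n:=\|h_n\|^2\to0$. Then there are $f_n,g_n\in H$ with*
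$$\langle f_n,g_n\rangle=a_n\quad\text{for all }n,\qquad \sum_n[f_n]=\sum_n[g_n]=S.$$

*Proof.* Let $R=S-\sum_n[h_n]\ge0$. If $R=0$, take $f_n=g_n=h_n$.

Otherwise, fix a nonzero vector $Rx$, and choose an orthonormal basis $(b_j)$ in which all its coordinates are nonzero. This is possible because an orthogonal operator can carry any unit vector to $(2^{-j/2})_{j\ge1}$. Then $\langle x,Rb_j\rangle\ne0$, so
$$r_j:=\langle Rb_j,b_j\rangle=\|R^{1/2}b_j\|^2>0\qquad\text{for all }j.$$
Since $a_n\to0$, we can choose distinct indices $p_1,q_1,p_2,q_2,\dots$ with $a_{p_j}+a_{q_j}\le r_j$. Let $Z$ be the set of these indices. For $n\notin Z$, put $f_n=g_n=h_n$.

Now return the terms indexed by $Z$ to the remainder, and decompose the result afresh:
$$T=R+\sum_{n\in Z}[h_n],\qquad w_j=T^{1/2}b_j.$$
Parseval's identity gives $\sum_j[w_j]=T$. Since $T\ge R$, we have $\|w_j\|^2\ge r_j\ge a_{p_j}+a_{q_j}$.

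Fix $j$, and write $w,p,q$ for $w_j,p_j,q_j$. By the last inequality there are angles $\alpha,\beta$ with
$$\cos(\alpha-\beta)=\frac{a_p+a_q}{\|w\|^2},\qquad \cos(\alpha+\beta)=\frac{a_p-a_q}{\|w\|^2}.$$
Put
$$f_p=(\cos\alpha)w,\quad f_q=(\sin\alpha)w,\qquad g_p=(\cos\beta)w,\quad g_q=(\sin\beta)w.$$
Adding and subtracting the two cosine equations gives $\langle f_p,g_p\rangle=a_p$ and $\langle f_q,g_q\rangle=a_q$. Also $[f_p]+[f_q]=[g_p]+[g_q]=[w]$. Doing this for every $j$, we get
$$\sum_n[f_n]=\sum_n[g_n]=\sum_{n\notin Z}[h_n]+T=S.\qquad∎$$

To pass from vectors to matrices we use a standard observation. Suppose that $\sum_n[f_n]=\operatorname{diag}(s)$, and write $f_n(i)$ for the $i$th coordinate of $f_n$. Polarization gives $\sum_nf_n(i)f_n(k)=s_i\delta_{ik}$. Hence $f_n(i)=0$ whenever $s_i=0$, and
$$\text{the vectors }\ s_i^{-1/2}\big(f_n(i)\big)_n\quad(s_i>0)\ \text{ are orthonormal.}\tag{2}$$

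## 3. Proof of Theorem A

*Sufficiency.* Apply Lemmas 1 and 2 with $a_n=|d_n|$ and $S=\operatorname{diag}(s)$. Let $(x_i)$ and $(y_i)$ be the orthonormal families obtained by (2) from $(f_n)$ and $(g_n)$. Define $A$ by (1). It is compact, has a real matrix, and has singular value sequence $s$. Its diagonal entries are
$$\langle Ae_n,e_n\rangle=\sum_{i:\,s_i>0}s_i\,x_i(n)y_i(n)=\sum_if_n(i)g_n(i)=\langle f_n,g_n\rangle=|d_n|.$$
Write $d_n=z_n|d_n|$ with $|z_n|=1$, taking $z_n=\pm1$ if $d$ is real. Then $\operatorname{diag}(z)A$ is the required operator.

*Necessity* (Fan's inequality, included for completeness). Let $A$ be given by (1) and have diagonal $d$. Let $E$ be a set of $k$ indices. Put
$$t_i=\tfrac12\sum_{n\in E}\big(|x_i(n)|^2+|y_i(n)|^2\big)$$
if $s_i>0$, and $t_i=0$ otherwise. Then $0\le t_i\le1$, and $\sum_it_i\le k$ by Bessel's inequality. Therefore
$$\sum_{n\in E}|d_n|\le\sum_is_it_i\le\sum_{i\le k}(s_i-s_k)t_i+s_k\sum_it_i\le\sum_{i\le k}s_i.\qquad∎$$

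## 4. Proof of Theorem B

The bound $|d_n|\le1$ is clearly necessary. Multiplying by a diagonal unitary as above, we may assume that $0\le d_n\le1$. Put $a_n=1-d_n$ and $t=\sum_na_n\in[0,\infty]$. The condition in the theorem becomes
$$2a_n\le t\qquad\text{for every }n.\tag{3}$$

*Necessity.* Let $U$ be a unitary with diagonal $d$, and fix $n$. Write
$$U^*e_n=d_ne_n+\sqrt{1-d_n^2}\;x$$
with a unit vector $x\perp e_n$. Then $|\langle Ux,e_n\rangle|^2=1-d_n^2$, so Bessel's inequality gives $|\langle Ux,x\rangle|\le d_n$. The operator $K=I-\frac12(U+U^*)$ is positive and has trace $t$. Computing the trace in an orthonormal basis containing $e_n$ and $x$, we find
$$t\ge\langle Ke_n,e_n\rangle+\langle Kx,x\rangle\ge2(1-d_n)=2a_n.$$

*Sufficiency when $t<\infty$.* In this part we allow the index set $E$ to be finite or countably infinite, and we construct an orthogonal operator on the real space $\ell^2(E)$. If $t=0$, take the identity. Otherwise put
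$$m=\lceil t/4\rceil,\qquad\lambda=\frac{t}{2m}\in(0,2].$$
Then $a_n\le\lambda$ for every $n$. Indeed, if $m=1$ this is (3). If $m\ge2$, then $t>4(m-1)\ge2m$, so $\lambda>1$.

The numbers $a_n/\lambda$ thus lie in $[0,1]$ and have sum $2m$. So they are weakly majorized by $s=(1,\dots,1,0,0,\dots)$, with $2m$ ones. Apply Lemma 1 to them, padding with zeros if $E$ is finite. We get vectors $h_n$, $n\in E$, with
$$\|h_n\|^2=a_n/\lambda,\qquad \sum_{n\in E}[h_n]\le\operatorname{diag}(s).$$
Both sides of the inequality have trace $2m$, so they are equal. By (2), we obtain orthonormal vectors $x_1,\dots,x_{2m}\in\ell^2(E)$ with $\sum_ix_i(n)^2=a_n/\lambda$. In other words, the projection $P$ onto their span has diagonal $(a_n/\lambda)$.

Choose $\theta$ with $\cos\theta=1-\lambda$. Let $U$ rotate each of the $m$ planes $\operatorname{span}\{x_{2k-1},x_{2k}\}$ through the angle $\theta$, and let it be the identity on $\ker P$. Then $U$ is orthogonal and $\frac12(U+U^*)=I-\lambda P$. A real matrix has the same diagonal as its symmetric part, so
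$$\langle Ue_n,e_n\rangle=1-a_n=d_n.$$

*Sufficiency when $t=\infty$.* Cut $\mathbb N$ into consecutive finite blocks, on each of which $\sum a_n\ge2$. Since $a_n\le1$, every block satisfies (3) with its own sum in place of $t$. Take the direct sum of the orthogonal matrices just constructed for these blocks. ∎
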